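\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\def\QED{\hfill\mbox{\rule[0pt]{1.5ex}{1.5ex}}}

\begin{document}
\title{Secret Sharing on Very Dense Graphs:\\ Constant Cost per Missing Edge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A dealer shares a secret among the $n$ vertices of a graph so that the endpoints of every edge can recover it and every independent set learns nothing. Beimel, Farr\`as and Mintz asked how much the total share size can grow when $m$ edges are removed from the complete graph. For $m=n^{1+\beta}$, $0\le\beta<1$, they gave the upper bound $\tilde O(n^{5/4+3\beta/4})$.

We show that every such graph has a linear scheme of total information ratio $O(n+m/\log(2+m/n))$. For a one-bit secret and fixed $0<\beta<1$, a total of $O(n^{1+\beta})$ bits suffices. We prove three converses. 1) For $3\le m\le n$, the worst-case total information ratio over all schemes is $n+\Theta(m)$, and the worst-case total length for a one-bit secret is $\Theta(n\log n)$. 2) For every $m$, the information ratio bound is optimal within a constant factor among schemes built from complete multipartite covers. 3) Lowering the exponent $1+\beta$ for any one $\beta>0$, by any type of scheme, would give total share size $O(n^{2-\epsilon})$ for all graphs, which is a long-standing open problem. The construction extends to $k$-uniform hypergraphs, with total information ratio $2n+O_k(m)$.
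\end{abstract}

\section{Introduction}
Secret sharing goes back to Shamir \cite{Shamir} and Blakley \cite{Blakley}. In its simplest threshold form, any two of $n$ parties can recover a secret $W$, while a single party learns nothing. The dealer picks a uniform field element $R$ and gives $R+aW$ to Party $a$. This scheme is optimal in two senses.
\begin{itemize}
\item For a long secret, each share is as long as the secret. The {\em total information ratio} is $n$, and cannot be smaller.
\item For a one-bit secret, each share has about $\log n$ bits. The {\em total length} is about $n\log n$, and cannot be smaller (see \cite{CCX}).
\end{itemize}

Now suppose that only some pairs are allowed to recover the secret. These pairs form a graph $G$, and a coalition that contains no edge of $G$ must learn nothing. The threshold scheme handles the complete graph. For an arbitrary graph, a theorem of Erd\H{o}s and Pyber \cite{EP} gives total size $O(n^2/\log n)$, and no bound of the form $O(n^{2-\epsilon})$ is known.

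\subsection*{Very Dense Graphs}
Beimel, Farr\`as and Mintz \cite{BFM} studied the transition between these two extremes. Start with the complete graph and remove $m$ edges. How large can the shares become? For $m=n^{1+\beta}$ with $0\le\beta<1$, they constructed schemes of total size
\begin{equation}
\tilde O\big(n^{5/4+3\beta/4}\big), \label{eq:old}
\end{equation}
and showed that linear schemes may need $\Omega(n^{1+\beta/2})$. To our knowledge, (\ref{eq:old}) has remained the best upper bound. Even when only $n$ edges are removed, it leaves a polynomial gap between $n$ and $n^{5/4}$.

The difficulty is that the missing edges may be spread unevenly. If every vertex misses at most $d$ edges, then $\tilde O(d)$ per vertex is enough \cite{BFM}. In general, a vertex may miss a constant fraction of its edges even when $m=n$. We show that the {\em average} number of missing edges controls the cost, however they are distributed.

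\subsection*{Main Results and Techniques}
Our results are as follows.
\begin{itemize}
\item A vertex that misses $d$ edges needs a share of only $O(1+d/\log(2+d))$ times the secret, whatever the degrees of the other vertices (Theorem \ref{thm:local}). The scheme comes from a random cover of $G$ by complete bipartite graphs. Each edge is charged mainly to the endpoint that misses fewer edges.
\item The total information ratio is $O(n+m/\log(2+m/n))$. For $m=n^{1+\beta}$ with fixed $0<\beta<1$, a one-bit secret needs $O(n^{1+\beta})$ bits in total (Theorem \ref{thm:total}). This improves the exponent in (\ref{eq:old}) for every $\beta<1$.
\item For $m\le n$, the bounds are tight up to constant factors among {\em all} schemes (Theorem \ref{thm:few}). This settles the case $\beta=0$.
\item For every $m$, the information ratio bound is tight up to a constant factor among schemes built from complete multipartite covers (Theorem \ref{thm:cover}).
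\item For $0<\beta<1$, the exponent $1+\beta$ is optimal among all schemes unless every graph has a scheme of total size $O(n^{2-\epsilon})$ (Theorem \ref{thm:join}). We do not prove unconditional optimality among all schemes in this range.
\item The linear dependence on $m$ persists when $m$ minimal sets are removed from a $k$-out-of-$n$ threshold structure (Theorem \ref{thm:hyper}).
\end{itemize}
Earlier work, and the ingredients that we take from it, are discussed in Section \ref{sec:related}.

\bigskip
{\it Notation: $\log$ is to base $2$ and $\ln$ is the natural logarithm. The set $\{1,\dots,N\}$ is written $[1:N]$. The complement of a graph $G$ is $\bar G$, and its edges are the missing edges of $G$. The number of missing edges at a vertex $v$ is $\bar d(v)$. A biclique is a complete bipartite graph. The notation $\tilde O$ hides powers of $\log n$. For real $d\ge0$ we put}
\begin{equation}
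\psi(d)=\frac{d+2}{\log(d+2)}.
\end{equation}

\section{Problem Statement}
Let $G=(V,E)$ be a graph on $n\ge2$ vertices. A scheme for $G$ consists of a secret $W$, uniform on a finite set with at least two elements, and shares $Z_v$, $v\in V$, with finite alphabets $\mathcal Z_v$. Write $Z_U=(Z_v:v\in U)$. We require
\begin{align}
\mbox{[Correctness]}\quad & H(W\mid Z_u,Z_v)=0 &&\mbox{for every } \{u,v\}\in E,\\
\mbox{[Security]}\quad & I(W;Z_U)=0 &&\mbox{for every independent set } U \mbox{ of } G.
\end{align}
A scheme is linear if the shares are linear functions of the secret and of independent uniform symbols of a finite field.

The {\em information ratio} of vertex $v$ is $H(Z_v)/H(W)$. We measure the cost of a graph in two ways:
\begin{equation}
T(G)=\inf\sum_{v\in V}\frac{H(Z_v)}{H(W)},\qquad B(G)=\min\sum_{v\in V}\log|\mathcal Z_v|.
\end{equation}
The infimum is over all schemes for $G$, and the minimum is over schemes with a one-bit secret. For $0\le m\le\binom n2$, let $T(n,m)$ and $B(n,m)$ be the largest values of $T(G)$ and $B(G)$ over $n$-vertex graphs with at most $m$ missing edges.

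\subsection{Multipartite Covers}
A {\em cover} of $G$ is a finite family of complete multipartite subgraphs of $G$ with nonnegative rational weights, such that the members containing any given edge have total weight at least $1$. The {\em load} $\ell(v)$ is the total weight of the members containing $v$. The {\em cost} of the cover is $\sum_v\ell(v)$. A cover is {\em integral} if its weights are integers. Let $C(G)$ be the least cost of a cover, and define $C(n,m)$ in the same way as $T(n,m)$.

Covers are the standard tool for constructing schemes on graphs, through the following form of Stinson's decomposition construction \cite{Stinson}.

\begin{lemma}\label{lem:dec}
A cover with loads $\ell(v)$ gives a linear scheme in which $v$ has information ratio at most $\ell(v)$. The scheme exists over every sufficiently large prime field. An integral cover by bicliques gives a linear scheme over $\mathbb F_2$ for a one-bit secret, in which $v$ receives $\ell(v)$ bits.
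\end{lemma}
{\it Proof:} Let $L$ be a common denominator of the weights. Repeat each member of weight $w$ exactly $Lw$ times, to get a list $M_1,\dots,M_N$. Every edge lies in at least $L$ entries, and $v$ lies in $L\ell(v)$ entries.

Take a prime $p>\max(N,n)$ and a secret $W=(W_0,\dots,W_{L-1})\in\mathbb F_p^L$. Put $c_j=\sum_i W_i\,j^i$ for $j\in[1:N]$. With independent uniform $R_1,\dots,R_N\in\mathbb F_p$, give $R_j+ac_j$ to every vertex in the $a$-th part of $M_j$. The endpoints of an edge recover at least $L$ of the values $c_j$, and hence recover $W$ by interpolation. An independent set meets at most one part of each $M_j$. It therefore sees at most one symbol masked by each $R_j$, and learns nothing.

For an integral cover by bicliques, take $L=1$, and give the bits $R_j$ and $R_j+W$ to the two sides of $M_j$. \QED

\section{Main Results}
\subsection{The Share of Each Vertex}
The construction gives a guarantee for each vertex separately.

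\begin{theorem}\label{thm:local}
{\normalfont[Individual Shares]} Let $G$ have at most $m$ missing edges, and put $d_v=\min\{\bar d(v),2\sqrt m\}$. Then $G$ has
\begin{enumerate}
\item a cover by bicliques with $\ell(v)\le16\,\psi(d_v)$ for every $v$;
\item an integral cover by bicliques with $\ell(v)\le192\,\psi(d_v)\ln n$ for every $v$.
\end{enumerate}
By Lemma \ref{lem:dec}, these loads bound the information ratio of $v$ for a long secret and the length of its share for a one-bit secret, respectively.
\end{theorem}
The proof is in Section \ref{sec:local}. The next two examples show its two ingredients.

\begin{example}\label{ex:stars}
Let $\bar G$ be a disjoint union of stars of arbitrary sizes, with centers $A$ and leaves $D$. Both $A$ and $D$ are cliques of $G$, so the edges inside them are covered with load $1$.

To cover the edges between $A$ and $D$, let $X$ be a uniformly random subset of $A$. Let $Y$ be the set of leaves whose center is not in $X$. Then $(X,Y)$ is a biclique of $G$. It contains a given edge between $A$ and $D$ with probability $1/4$, and a given vertex with probability $1/2$. Weighting each outcome by four times its probability adds load $2$. Every vertex thus has information ratio at most $3$, although a center may miss nearly all of its edges.
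\end{example}

Only the degrees of the leaves entered this calculation. The same holds in general, provided that the endpoint with fewer missing edges is the one placed in $Y$.

\begin{example}\label{ex:regular}
Let $\bar G$ be $d$-regular, with $d$ large. Put each vertex in $X$ independently with probability $\rho$. Let $Y$ consist of the vertices outside $X$ that have no missing edge to $X$, so that a vertex lies in $Y$ with probability $q=(1-\rho)^{d+1}$.

For an edge $\{x,y\}$ of $G$, the event $x\in X$, $y\in Y$ has probability $\rho q$. After weighting by $1/(\rho q)$, a vertex has load $1/q$ from the side $X$ and load $1/\rho$ from the side $Y$. For $\rho=(\ln d)/(2d)$, these are about $\sqrt d$ and $2d/\ln d$.
\end{example}

We run the experiment of Example \ref{ex:regular} once for each dyadic range of degrees. A vertex pays the larger term only in its own range. In each lower range it pays the smaller term, and those terms form a geometric series.

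\subsection{The Total Share Size}
Summing over the vertices gives our main upper bound.

\begin{theorem}\label{thm:total}
{\normalfont[Total Size]} For all $n\ge2$ and $0\le m\le\binom n2$,
\begin{align}
T(n,m)\le C(n,m)&\le\min\big\{64\,n\,\psi(2m/n),\ n+64m\big\},\label{eq:T}\\
B(n,m)&\le768\,n\,\psi(2m/n)\ln n.\label{eq:B}
\end{align}
Both bounds are achieved by linear schemes. In particular, for fixed $0<\beta<1$,
\begin{equation}
T(n,n^{1+\beta})=O\big(n^{1+\beta}/\log n\big),\qquad B(n,n^{1+\beta})=O\big(n^{1+\beta}\big).
\end{equation}
\end{theorem}
The proof is in Section \ref{sec:total}.

\begin{remark}
At $m=\binom n2$, the bound (\ref{eq:T}) has the Erd\H{o}s--Pyber order $n^2/\log n$. At $m=0$ it equals the cost $n$ of the threshold scheme. The truncation at $2\sqrt m$ in Theorem \ref{thm:local} also bounds the largest information ratio by $O(\sqrt m/\log m)$ for $m\ge2$, independently of $n$.
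\end{remark}

\subsection{Converse for At Most $n$ Missing Edges}
In this range, Theorem \ref{thm:total} has the right order among all schemes, linear or not. This holds even for the excess of $T(n,m)$ over $n$.

\begin{theorem}\label{thm:few}
{\normalfont[Few Missing Edges]} For $n\ge4$ and $3\le m\le n$,
\begin{equation}
n+\frac m7\le T(n,m)\le n+64m,\qquad n\log n\le B(n,m)\le1536\,n\ln n.
\end{equation}
\end{theorem}
The proof is in Section \ref{sec:few}. Its two lower bounds rest on known arguments, and the upper bounds are new.

\subsection{Converses for More Missing Edges}
For schemes built from covers, we determine the order of the worst-case cost for every $m$.

\begin{theorem}\label{thm:cover}
{\normalfont[Optimal Covers]} For all $n\ge2$ and $0\le m\le\binom n2$,
\begin{equation}
\frac1{384}\,n\,\psi(2m/n)\le C(n,m)\le64\,n\,\psi(2m/n).
\end{equation}
For fixed $0<\beta<1$, the worst-case least cost of an integral cover, over graphs with at most $n^{1+\beta}$ missing edges, is $\Theta(n^{1+\beta})$.
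\end{theorem}
The proof is in Section \ref{sec:cover}. For unrestricted schemes, we show that any further reduction of the exponent would carry over to all graphs.

\begin{theorem}\label{thm:join}
{\normalfont[Reduction from General Graphs]} Fix $0<\epsilon\le\beta<1$. If $T(n,n^{1+\beta})=O(n^{1+\beta-\epsilon})$, then every graph $F$ on $D$ vertices has $T(F)=O(D^{2-\epsilon/\beta})$. The same implication holds with $B$ in place of $T$, and it also holds within the class of linear schemes.
\end{theorem}
The proof is in Section \ref{sec:join}.

\begin{remark}
For $0<\beta<1$, Theorem \ref{thm:join} is only a conditional converse. By Theorem \ref{thm:total}, an unconditional lower bound $n^{1+\beta-o(1)}$ would match our construction, and we do not prove one. The bound (\ref{eq:old}) could be improved without any progress on general graphs. Theorem \ref{thm:join} says that this is no longer possible for the exponent $1+\beta$.
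\end{remark}

\section{Generalization to Hypergraphs}
Let $2\le k\le n$, and let $\mathcal M$ be a family of $m$ subsets of $V$, each of size $k$. Call a coalition {\em qualified} if it contains a $k$-set outside $\mathcal M$. Qualified coalitions must recover the secret, and all other coalitions must learn nothing. For $m=0$ this is the $k$-out-of-$n$ threshold structure, and for $k=2$ it is the graph problem above.

\begin{theorem}\label{thm:hyper}
{\normalfont[Nearly Complete Hypergraphs]} This access structure has a linear scheme of total information ratio at most
\begin{equation}
2n+64\,k^2\,2^k\,m.
\end{equation}
For a one-bit secret, it has a scheme of total length $O\big((n+k^32^km)\log n\big)$.
\end{theorem}
The proof is in Section \ref{sec:hyper}. It replaces the hypergraph by a bipartite graph between vertices and the proper subsets of the removed sets. The degrees in this auxiliary graph can be very uneven even if $\mathcal M$ is regular, which is where Theorem \ref{thm:local} helps.

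\section{Related Work}\label{sec:related}
\subsubsection*{Secret Sharing on Graphs}
The closest work is \cite{BFM}, which introduced the problem, proved (\ref{eq:old}), and also treated nearly complete hypergraphs. Its schemes use random covers, as ours do. Complete multipartite graphs are exactly the connected graphs with ideal schemes \cite{BD}, and Lemma \ref{lem:dec} is due to Stinson \cite{Stinson}. The fractional form of the Erd\H{o}s--Pyber theorem was studied by Csirmaz, Ligeti and Tardos \cite{CLT}. Almost all graphs admit much smaller shares than the worst-case upper bound \cite{BF}. For recent upper and lower bounds on general access structures, see \cite{Nir,Williamson}.

\subsubsection*{Forbidden Graphs}
In a forbidden graph access structure, every set of three or more parties is qualified. Security is then required only for single parties and non-adjacent pairs. Dense graphs were studied in this model in \cite{BFP,BFMP}, and \cite{BFMP} achieves total size $n^{1+\beta/2}$ up to logarithmic factors, using among other things a grouping of the vertices by degree. Those schemes do not protect the secret from larger independent sets, so they do not apply to our problem.

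\subsubsection*{Covers of Complements of Sparse Graphs}
Covering the complement of a bounded-degree graph with random subsets goes back to Alon \cite{Alon} for cliques; see Jukna \cite{Jukna} for bicliques. Sampling at a rate of order $(\log d)/d$ is known from the study of large empty balanced bipartite subgraphs \cite{FK,ASSW}. The order $n^2/\log n$ for covers of general graphs, including the lower bound, is classical \cite{CES,EP}. Our contribution is to combine these devices into a single cover in which each load depends only on the degree of its own vertex.

\section{Proofs}
We use the following elementary bounds:
\begin{equation}
\sqrt x\le1.07\,\frac{x}{\log x}\ \ (x>1),\qquad \psi(d)\ge1\ \ (d\ge0),\qquad \psi(d)\le2d\ \ (d\ge1).\label{eq:elem}
\end{equation}
The first holds because $(\log x)/\sqrt x$ is largest at $x=e^2$, where it is less than $1.07$. The third holds because $\psi(d)\le3d/\log3$ for $d\ge1$.

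\subsection{Proof of Theorem \ref{thm:local}: Individual Shares}\label{sec:local}
Define the {\em class} of a vertex $v$ by
\begin{equation}
\kappa(v)=\lceil\log(2+d_v)\rceil\ge1.
\end{equation}
For a vertex $y$, let $N[y]$ consist of $y$ and of all vertices $x$ such that $\{x,y\}$ is a missing edge and $\kappa(x)\ge\kappa(y)$.

\begin{lemma}\label{lem:nbr}
For every vertex $y$, we have $|N[y]|\le2^{\kappa(y)}$.
\end{lemma}
{\it Proof:} Write $j=\kappa(y)$. If $\bar d(y)\le2\sqrt m$, then $|N[y]|\le1+d_y\le2^j$.

Otherwise $m\ge1$ and $d_y=2\sqrt m$. Then $j$ is the largest class, and $2^j\ge2+2\sqrt m$. Every $x\in N[y]$ has class $j$, so $2+\bar d(x)>2^{j-1}$. Both sides are integers, and hence
\[
\bar d(x)\ge2^{j-1}-1\ge\sqrt m.
\]
The degrees in $\bar G$ sum to at most $2m$. It follows that $|N[y]|\le2\sqrt m\le2^j$. \QED

\medskip
{\it A random biclique for each class.} For $1\le j\le\max_v\kappa(v)$, put
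\begin{equation}
\rho_j=\frac{j}{2^{j+2}},\qquad q_j=(1-\rho_j)^{2^j}.
\end{equation}
We have $\rho_j\le1/8$. By concavity of the logarithm, $1-\rho\ge4^{-\rho}$ for $0\le\rho\le1/2$. Therefore
\begin{equation}
q_j\ge4^{-j/4}=2^{-j/2}.\label{eq:q}
\end{equation}
Draw a pair of sets $(X_j,Y_j)$ as follows.
\begin{enumerate}
\item Put each vertex of class at least $j$ in $X_j$, independently with probability $\rho_j$.
\item For each vertex $y$ of class exactly $j$, toss an independent coin with success probability $(1-\rho_j)^{2^j-|N[y]|}$. This is a probability by Lemma \ref{lem:nbr}. Put $y$ in $Y_j$ if the coin succeeds and $N[y]\cap X_j=\emptyset$.
\end{enumerate}
If $x\in X_j$ and $y\in Y_j$, then $\kappa(x)\ge\kappa(y)$ and $x\notin N[y]$. So $x\ne y$ and $\{x,y\}\in E$. Thus $(X_j,Y_j)$ is a biclique of $G$. We discard outcomes with an empty side, which only lowers the loads.

All vertices of $N[y]$ have class at least $\kappa(y)$. Hence each $y$ of class $j$ satisfies
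\begin{equation}
\Pr[y\in Y_j]=(1-\rho_j)^{|N[y]|}(1-\rho_j)^{2^j-|N[y]|}=q_j.
\end{equation}
Now take an edge $\{x,y\}$ of $G$, with its endpoints named so that $j=\kappa(y)\le\kappa(x)$. Since $x\notin N[y]$, the events $x\in X_j$ and $y\in Y_j$ are independent, and
\begin{equation}
\Pr[x\in X_j,\ y\in Y_j]=\rho_jq_j.\label{eq:edge}
\end{equation}

{\it The fractional cover.} For each $j$, give each outcome of $(X_j,Y_j)$ a weight equal to its probability times $w_j=1/(\rho_jq_j)$. These weights are rational. By (\ref{eq:edge}), every edge receives total weight at least $1$.

A vertex $v$ of class $\kappa$ can lie in $X_j$ only for $j\le\kappa$, and in $Y_j$ only for $j=\kappa$. Its load is therefore at most
\begin{align}
\sum_{j=1}^{\kappa}w_j\rho_j+w_\kappa q_\kappa
&=\sum_{j=1}^{\kappa}\frac1{q_j}+\frac1{\rho_\kappa}\notag\\
&\overset{(\ref{eq:q})}{\le}\frac{2^{\kappa/2}}{1-2^{-1/2}}+\frac{4\cdot2^\kappa}{\kappa}\notag\\
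&\overset{(\ref{eq:elem})}{\le}\frac{8\cdot2^\kappa}{\kappa}\ \le\ 16\,\psi(d_v).\label{eq:load}
\end{align}
The last step uses $2^\kappa<2(2+d_v)$ and $\kappa\ge\log(2+d_v)$. This proves part 1.

\medskip
{\it The integral cover.} Let $r=3\ln n$, so that $r>1$. For each $j$, draw $\lceil rw_j\rceil\le2rw_j$ independent copies of $(X_j,Y_j)$, each with weight $1$. By (\ref{eq:edge}), a given edge is left uncovered with probability at most $e^{-r}=n^{-3}$.

The load of $v$ is at most the number of sampled pairs that contain $v$. This number is a sum of independent indicators. By (\ref{eq:load}), its mean is at most $\mu_v=32\,r\,\psi(d_v)$. The Chernoff bound shows that it exceeds $2\mu_v$ with probability at most $e^{-\mu_v/3}\le n^{-32}$.

The total failure probability is at most $\binom n2n^{-3}+n^{-31}<1$. So some outcome covers every edge and has $\ell(v)\le2\mu_v=192\,\psi(d_v)\ln n$ for all $v$. This proves part 2. \QED

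\subsection{Proof of Theorem \ref{thm:total}: Total Size}\label{sec:total}
Lemma \ref{lem:dec} gives $T(n,m)\le C(n,m)$. Put $\Delta=2+2m/n$, so that $\sum_v(2+d_v)\le n\Delta$.

If $2+d_v\le\sqrt\Delta$, then $\psi(d_v)\le2+d_v\le\sqrt\Delta$. Otherwise, $\psi(d_v)\le2(2+d_v)/\log\Delta$. Adding the two cases gives
\begin{equation}
\sum_v\psi(d_v)\le n\sqrt\Delta+\frac{2n\Delta}{\log\Delta}\overset{(\ref{eq:elem})}{\le}4\,n\,\psi(2m/n).
\end{equation}
With Theorem \ref{thm:local} and Lemma \ref{lem:dec}, this proves (\ref{eq:B}) and the first bound in (\ref{eq:T}).

For the second bound in (\ref{eq:T}), let $V_0$ be the set of vertices that lie on a missing edge. Consider the complete multipartite graph whose parts are $V_0$, if it is nonempty, and the singletons outside $V_0$. It is a subgraph of $G$, and it covers every edge not contained in $V_0$ at cost at most $n$.

For the remaining edges, apply Theorem \ref{thm:local} to the subgraph induced on $V_0$. There $1\le d_v\le\bar d(v)$, so the cost is at most
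\begin{equation}
16\sum_{v\in V_0}\psi(d_v)\overset{(\ref{eq:elem})}{\le}32\sum_{v\in V_0}\bar d(v)\le64m.\label{eq:lin}
\end{equation}
The union of the two covers has cost at most $n+64m$. \QED

\subsection{Proof of Theorem \ref{thm:few}: Few Missing Edges}\label{sec:few}
The upper bounds follow from Theorem \ref{thm:total}, because $\psi\le2$ on $[0,2]$.

\medskip
{\it Information ratio.} Let $\bar G$ consist of $t=\min\{\lfloor m/3\rfloor,\lfloor n/4\rfloor\}\ge m/7$ vertex-disjoint paths with three edges each, together with isolated vertices. Every vertex of $G$ lies on an edge, so each share has entropy at least $H(W)$.

The four vertices of each missing path induce a path $a,b,c,d$ in $G$. We recall the argument of \cite{CDGV} that $H(Z_b)+H(Z_c)\ge3H(W)$. Write $h(U)=H(Z_U)/H(W)$. Submodularity of entropy conditioned on $W$, together with correctness and security, gives two facts:
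\begin{itemize}
\item $h(U')\ge h(U)+1$ if $U\subset U'$, $U$ is independent, and $U'$ contains an edge;
\item $h(U)+h(U')\ge h(U\cup U')+h(U\cap U')+1$ if $U$ and $U'$ each contain an edge and $U\cap U'$ is independent.
\end{itemize}
The sets $\{b\}$, $\{a,c\}$ and $\{a,d\}$ are independent. Hence
\begin{align}
h(ab)+h(bc)&\ge h(abc)+h(b)+1\ge h(ac)+h(b)+2,\\
h(ac)&\ge h(a)+h(acd)-h(ad)\ge h(a)+1.
\end{align}
Since $h(a)+h(b)\ge h(ab)$, we obtain $h(b)+h(c)\ge h(bc)\ge3$. Summing over the vertices gives $T(G)\ge n+t$.

\medskip
{\it One-bit secrets.} Take $G$ to be complete. The following argument is due to Kilian and Nisan (see \cite{CCX}). Draw shares $(Z_v)$ of the secret $0$ and, independently, shares $(Z'_v)$ of the secret $1$.

By security, $Z_v$ and $Z'_v$ have the same distribution, so $\Pr[Z_v=Z'_v]\ge1/|\mathcal Z_v|$. By correctness, no two of the events $Z_v=Z'_v$ occur together. Therefore $\sum_v1/|\mathcal Z_v|\le1$. The inequality of arithmetic and geometric means gives $\sum_v\log|\mathcal Z_v|\ge n\log n$. \QED

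\subsection{Proof of Theorem \ref{thm:cover}: Optimal Covers}\label{sec:cover}
The upper bounds were proved in Section \ref{sec:total}. For the lower bounds, we first describe a way to place small graphs inside a very dense one.

Given a graph $F$ on $D\le n$ vertices, form $F^{(n)}$ as follows. Put $\lfloor n/D\rfloor$ vertex-disjoint copies of $F$ on $n$ vertices, and add every edge that is not contained in a single copy. This graph has at most $n(D-1)/2$ missing edges, and each copy is an induced subgraph. A scheme or a cover for $F^{(n)}$ restricts to a scheme or a cover for each copy. Since $\lfloor n/D\rfloor\ge n/(2D)$,
\begin{equation}
Q\big(F^{(n)}\big)\ge\frac n{2D}\,Q(F)\qquad\mbox{for }Q\in\{T,B,C\}.\label{eq:join}
\end{equation}
The next lemma is the standard random graph bound for covers (compare \cite{CES,CLT}).

\begin{lemma}\label{lem:random}
For every $D\ge2$, some graph $F$ on $D$ vertices has $C(F)\ge D^2/(96\log D)$.
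\end{lemma}
{\it Proof:} Let $t=\lceil2\log D\rceil+1$, so that $3\le t\le4\log D$. A uniformly random graph contains $K_{t,t}$ with probability at most $D^{2t}2^{-t^2}\le1/8$. It has at least $\frac12\binom D2\ge D^2/8$ edges with probability at least $1/2$. Fix a graph $F$ with at least $D^2/8$ edges and no $K_{t,t}$.

We claim that a complete multipartite subgraph of $F$ has fewer than $3t$ vertices outside its largest part. Suppose that it has at least $3t$. If the largest part has at least $t$ vertices, there is a $K_{t,t}$ between that part and the rest. Otherwise all parts have fewer than $t$ vertices. Some union of parts then has size in $[t,2t)$, and more than $t$ vertices remain, which again gives a $K_{t,t}$.

Every edge of the subgraph has an endpoint outside the largest part. So a member of a cover with $s$ vertices has at most $3ts$ edges. It follows that $3t\,C(F)\ge D^2/8$. \QED

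\medskip
Put $D=\lfloor2m/n\rfloor+1\le n$. If $D=1$, then $\psi(2m/n)\le2$, and the complete graph already gives $C(n,m)\ge n$. If $D\ge2$, take $F$ from Lemma \ref{lem:random}. Then $F^{(n)}$ has at most $m$ missing edges, and
\begin{equation}
C(n,m)\overset{(\ref{eq:join})}{\ge}\frac{nD}{192\log D}\ge\frac1{384}\,n\,\psi(2m/n).
\end{equation}
The last step uses $D<2+2m/n\le2D$.

For integral covers, let $m=\lfloor n^{1+\beta}\rfloor$. An integral cover of cost $s$ can be written as a list of $s$ vertices. Each entry carries one of three marks, which says whether it starts a new member, starts a new part, or continues the current part. The list determines the graph. Hence at most $(3n)^{s+1}$ graphs have an integral cover of cost at most $s$.

At least $\big(\binom n2/m\big)^m$ graphs have exactly $m$ missing edges. If all of them have integral covers of cost at most $s$, then
\begin{equation}
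s+1\ge m\,\frac{\log\big(\binom n2/m\big)}{\log(3n)}=(1-\beta-o(1))\,n^{1+\beta}.
\end{equation}
This completes the proof. \QED

\subsection{Proof of Theorem \ref{thm:join}: Reduction from General Graphs}\label{sec:join}
Let $F$ have $D$ vertices, and put $n=\lceil D^{1/\beta}\rceil$. The graph $F^{(n)}$ has at most $nD/2\le n^{1+\beta}$ missing edges. By (\ref{eq:join}) and the hypothesis,
\begin{equation}
T(F)\le\frac{2D}n\,O\big(n^{1+\beta-\epsilon}\big)=O\big(D\,n^{\beta-\epsilon}\big)=O\big(D^{2-\epsilon/\beta}\big).
\end{equation}
The same calculation applies to $B$. Restricting a scheme to a set of vertices preserves linearity, so the statement for linear schemes follows as well. \QED

\subsection{Proof of Theorem \ref{thm:hyper}: Hypergraphs}\label{sec:hyper}
The case $m=0$ is Shamir's scheme, so assume $m\ge1$. Call a set {\em small} if it is contained in some member of $\mathcal M$. Let $V_0$ be the union of the members of $\mathcal M$. Let $\mathcal P$ be the family of nonempty small sets with at most $k-1$ elements.

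\medskip
{\it The auxiliary graph.} Form a bipartite graph $G'$ whose two sides are $\mathcal P$ and $V_0$, regarded as disjoint sets of nodes. Join $P\in\mathcal P$ to $v\in V_0$ if and only if $P\cup\{v\}$ is not small.

Each member of $\mathcal M$ accounts for at most $k2^k$ non-adjacent pairs $(P,v)$. So there are at most $m'=k2^km$ such pairs. Every node lies in at least one of them, because $P$ is not adjacent to its own elements and $v$ is not adjacent to $\{v\}$.

Apply Theorem \ref{thm:local} to the graph on $\mathcal P\cup V_0$ whose only missing edges are these pairs. As in (\ref{eq:lin}), the cover has cost at most $64m'$. Replace each biclique $(X,Y)$ by the two bicliques
\[
(X\cap\mathcal P,\ Y\cap V_0)\qquad\mbox{and}\qquad(Y\cap\mathcal P,\ X\cap V_0),
\]
each with the same weight. No load increases, and the result is a cover of $G'$. By Lemma \ref{lem:dec}, $G'$ has a linear scheme of total information ratio at most $64m'$, with secret in $\mathbb F_p^L$ for some prime $p>n$.

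\medskip
{\it The scheme.} Write $W=W'+W''$, where $W'$ is uniform and independent of $W$. The following steps use independent randomness.
\begin{enumerate}
\item Share each symbol of $W'$ with Shamir's $k$-out-of-$n$ scheme.
\item Give $W''$ to every vertex outside $V_0$.
\item Share $W''$ on $G'$. Each $v\in V_0$ receives the share of the node $v$. The share of each node $P\in\mathcal P$ is split into $|P|$ additive shares, one for each element of $P$.
\end{enumerate}
The total information ratio is at most $n+n+64km'=2n+64k^22^km$.

\medskip
{\it Correctness.} Suppose that a coalition contains a $k$-set $\{v_1,\dots,v_k\}\notin\mathcal M$. It recovers $W'$ from step 1. If some $v_i$ is outside $V_0$, it also holds $W''$.

Otherwise $\{v_1\}$ is small and $\{v_1,\dots,v_k\}$ is not. Let $j$ be the largest index for which $P=\{v_1,\dots,v_j\}$ is small. Then $1\le j\le k-1$, and $(P,v_{j+1})$ is an edge of $G'$. The coalition knows the shares of both endpoints, so it recovers $W''$.

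\medskip
{\it Security.} Let $U$ be unqualified. If $|U|<k$, its shares from step 1 are independent of $(W',W'')$. Its other shares depend only on $W''$ and fresh randomness, and $W''$ is independent of $W$. So $U$ learns nothing.

If $|U|\ge k$, every $k$-subset of $U$ belongs to $\mathcal M$. Thus every subset of $U$ with at most $k$ elements is small. In particular, $U\subset V_0$, and the nodes $U\cup\{P\in\mathcal P:P\subset U\}$ form an independent set of $G'$. For each $P\not\subset U$, the additive shares held by $U$ are fresh uniform symbols. Hence the view of $U$ in steps 2 and 3 is independent of $(W',W'')$. Its remaining shares depend only on $W'$ and fresh randomness, and $W'$ is independent of $W$. Again $U$ learns nothing.

\medskip
{\it One-bit secrets.} Use part 2 of Theorem \ref{thm:local} for $G'$. This graph has at most $2n^{k-1}\le n^k$ nodes, so its scheme has total length $O(m'k\log n)$. The additive splitting multiplies this by at most $k$. Step 1 is carried out over a binary extension field with between $n+1$ and $2n$ elements, at a total length of $O(n\log n)$. The overall length is $O\big((n+k^32^km)\log n\big)$. \QED

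\section{Conclusion}
Removing an edge from the complete graph raises the total information ratio by at most a constant on average, however the removed edges are arranged. This lowers the exponent for graphs with $n^{1+\beta}$ missing edges from $5/4+3\beta/4$ to $1+\beta$. It determines the worst-case order of the share size among all schemes when at most $n$ edges are missing, and the worst-case cost of a multipartite cover at every density. For $0<\beta<1$, optimality among all schemes remains open, and a smaller exponent would require a polynomial improvement of the Erd\H{o}s--Pyber bound for arbitrary graphs. It would also be interesting to know whether the factor $2^k$ in the hypergraph bound can be made polynomial in $k$.

\end{document}
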